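\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}
\title{Statistical physics of patchy microbial mats:
cones as the long-term form of stromatolites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batchelor, Burne, Henry and Slatyer modelled stromatolites by combining vertical microbial
growth with mineral accretion normal to the surface. With uniform rates their solutions relax
to paraboloids, and a cone appears only if it is supplied as the initial profile. We solve the
long-term problem when the two rates vary randomly across the mat. Arbitrarily weak patchiness
then turns even a flat mat into a field of cones. We prove that the surface approaches an
envelope of cones whose slope is selected by the mat, and we find the limit law of the whole
surface when the fastest rates have a power-law tail. The shocks form a Johnson--Mehl
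tessellation, and in the simplest case both relief and spacing grow as the cube root of time.
In a mat of circular patches the flanks steepen with the ratio of photic growth to accretion,
and the apex keeps a crest of fixed curvature with thickened laminae. The results hold in every
dimension, with or without the small-slope approximation.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An interface that advances along its own normal is described, for small slopes, by the
non-linear term in the equation of Kardar, Parisi and Zhang (KPZ) \cite{KPZ}. Stromatolites keep
a layer by layer record of such an interface, and KPZ-type equations have been used both to
question \cite{GR} and to support \cite{BBHJ} their microbial origin. The coniform examples are
of special interest. They include the Proterozoic form Conophyton and the 3,450 million year old
cones of the Warrawoona Group \cite{HGHT}.

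Batchelor, Burne, Henry and Slatyer \cite{BBHS} studied the model of Ref.~\cite{BBHJ} in
(2+1)-dimensions. In each of their examples a protrusion relaxes to a paraboloid, and they
inferred that a field of protrusions becomes a field of paraboloids separated by shocks. Their
cones are therefore transient. The relief never increases, the flank angle is inherited from the
initial profile, and strong photic growth only delays the rounding of the apex. Cuerno et al.\
\cite{CEGH} later pointed out limitations of KPZ-based models, and Petroff et al.\ \cite{PBRB}
obtained cones from a further process, diffusion through the mat.

Cones are also known to arise from non-uniform rates. A single fast site deforms a KPZ surface on
large scales \cite{WT}, and Ref.~\cite{AL} treats such a defect rigorously. Random
time-independent rates, or columnar disorder \cite{KH}, give coarsening facets in simulations and
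scaling arguments for the equation with surface tension \cite{SLR}. Bernard et al.\ \cite{BIKR}
recently observed competing cones numerically in two dimensions. Their analysis in higher
dimensions assumes that the facets exist.

The idea that an optimal path travels to an exceptional site and waits there is central to the
work of Sznitman \cite{S}. For the lattice parabolic Anderson model with heavy-tailed potential
it leads to a variational problem over Poisson points with a conical penalty \cite{HMS,MOS}. The
peaks there are so high that the medium between them does not affect the cone. The closest
rigorous work on bounded media without surface tension is by Armstrong, Cardaliaguet and
Souganidis \cite{ACS}. They showed that, on the flat piece of the effective Hamiltonian, the
homogenization error is governed by the upper tail of the rates. They gave algebraic bounds on
this error, but not its limiting shape or law.

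Here we determine both, for the model of Ref.~\cite{BBHS} with non-uniform rates. We show that
its two processes suffice to create cones from a flat mat, to select their angle and to maintain
a thickened crest. The proofs are given in full in the appendices.

\section{The model}

The mat grows vertically at rate $v(x)$, and mineral accretes along the normal at rate
$\lambda(x)$. Here $x\in\mathbb R^d$, the physical case being $d=2$. The height obeys
\begin{equation}
\frac{\partial h}{\partial t}=w(x)+\lambda(x)F(|\nabla h|),\qquad w=v+\lambda,
\qquad h(x,0)=h_0(x). \label{model}
\end{equation}
We allow either $F(s)=s^2/2$ or $F(s)=\sqrt{1+s^2}-1$. The first choice with constant rates is
the equation of Ref.~\cite{BBHS}. The second describes normal accretion exactly.

We make two assumptions throughout.
\begin{itemize}
\item[(i)] The pair $(v,\lambda)$ is a random field with translation invariant law. It is bounded
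and Lipschitz with non-random constants, and $0<\lambda_-\le\lambda\le\lambda_+$. Its
restrictions to two sets more than unit distance apart are independent.
\item[(ii)] The essential supremum $w_*$ of $w(0)$ is not attained. That is, almost surely the
deficit $\xi(x)=w_*-w(x)$ is positive for every $x$.
\end{itemize}
For the limit law we also assume that the fastest rates are in the Weibull class of extreme value
theory.
\begin{itemize}
\item[(iii)] There are $\beta,\rho>0$ such that, for all $u>0$,
\[
\lim_{R\to\infty}\mathbb P\Big(\min_{[0,R]^d}\xi>uR^{-d/\beta}\Big)=\exp(-\rho u^\beta).
\]
\end{itemize}

Our main example is the \emph{patch mat}, in which $\lambda$ is constant and
\begin{equation}
v(x)=v_0\,[1+\sigma\chi(x)],\qquad \chi(x)=\max_i A_i\,\phi(|x-x_i|). \label{patch}
\end{equation}
The centres $x_i$ form a Poisson process of density $n_0$. The strengths $A_i\in[0,1]$ are
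independent, with $\mathbb P(A_i>1-u)=u^\beta$, so uniform strengths give $\beta=1$. The profile
$\phi$ is Lipschitz and non-increasing, with $\phi(0)=1$, $\phi(r)<1$ for $r>0$, and $\phi(r)=0$
for $r\ge1/2$. We take $v_0>0$, and the contrast $\sigma>0$ may be arbitrarily small.

The maximum of $\chi$ over a cube lies between the largest strength centred in the cube and the
largest centred within distance $1/2$ of it. Hence (i)--(iii) hold, with
$\rho=n_0(\sigma v_0)^{-\beta}$.

Our model differs from the noisy KPZ equation in that the rates do not change with time. This
idealises a mat whose local properties are passed upward from one lamina to the next.

\section{Results and discussion}

The viscosity solution of equation (\ref{model}) is given by the variational form of the method
of characteristics \cite{L,BC}. For Lipschitz $h_0$,
\begin{equation}
h(x,t)=\sup_\gamma J(\gamma),\qquad
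J(\gamma)=h_0(\gamma(t))+\int_0^t\Big[w(\gamma)-\lambda(\gamma)
F^*\Big(\frac{|\dot\gamma|}{\lambda(\gamma)}\Big)\Big]dt'. \label{control}
\end{equation}
The supremum is over Lipschitz paths with $\gamma(0)=x$. The Legendre transform $F^*(a)$ is
$a^2/2$ for the first choice of $F$. For the second it is $1-\sqrt{1-a^2}$ when $a\le1$, and
infinite otherwise.

Consider first constant rates and $F(s)=s^2/2$, so that the optimal paths are straight. Suppose
that $0\le h_0\le H=h_0(0)$ and that $h_0$ vanishes for $|x|>R$. Then $h-wt$ lies between
$P(|x|)$ and $P((|x|-R)_+)$, where $P(r)=(H-r^2/2\lambda t)_+$. This classical argument confirms
the paraboloid of Ref.~\cite{BBHS}, with error at most $R\sqrt{2H/\lambda t}$. By
(\ref{control}), adding the patches (\ref{patch}) changes $h$ by at most $\sigma v_0t$, so they
can be ignored while $\sigma v_0t\ll H$.

To describe later times, define for $c\le w_*$
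\begin{equation}
s_c(x)=F^{-1}\Big(\frac{(c-w(x))_+}{\lambda(x)}\Big),\qquad
D_c(x,y)=\inf_{\mathcal C}\int_{\mathcal C}s_c\,d\ell,
\end{equation}
where $\mathcal C$ runs over rectifiable curves from $x$ to $y$. Thus $s_c$ is the slope that the
mat needs in order to rise at speed $c$. These distances are a standard tool for Hamilton--Jacobi
equations \cite{L,DS}. Write $s$ and $D$ for the case $c=w_*$, and set
\begin{equation}
\mu(x)=\lim_{n\to\infty}\frac1n\,\mathbb E\,D(0,nx).
\end{equation}
We show in Appendix A that $\mu$ is a norm. If the law of the mat is rotation invariant then
$\mu(x)=m|x|$ for some $m>0$.

We allow any Lipschitz initial profile whose overall tilt is gentler than $\mu$:
\begin{equation}
h_0(x)=p\cdot x+o(|x|),\qquad p\cdot z<\mu(z)\ \mbox{ for all }z\ne0. \label{init}
\end{equation}
A flat mat, an isolated protrusion and a bounded field of protrusions all have $p=0$. Our first
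result compares $h$ with the envelopes of cones
\begin{equation}
U_a(x,t)=\sup_y\,[\,t\,w(y)+p\cdot y-a\,\mu(x-y)\,].
\end{equation}
It does not need assumption (iii).

\begin{thm}\label{T1}
For each small $\eta>0$ there is almost surely a finite $K$ such that, for all $t\ge K$ and
$|x|\le t$,
\begin{equation}
U_{1+\eta}(x,t)-\eta|x|-K\le h(x,t)\le U_{1-\eta}(x,t)+\eta|x|+K .
\end{equation}
\end{thm}

So each site raises a cone at its own speed, and all the cones have the same shape. Only the tilt
of the initial profile is remembered. For an isotropic mat the cones are circular with vertical
axes, even on a sloping floor. Faster cones gradually bury slower ones, and under (iii) this
competition can be solved exactly.

\begin{thm}\label{T2}
Assume (iii) and put $L_t=(t^\beta/\rho)^{1/(d+\beta)}$. As $t\to\infty$,
\begin{equation}
\frac{h(L_tx,\tau t)-w_*\tau t}{L_t}\ \longrightarrow\
Z(x,\tau)=\max_i\,[\,p\cdot y_i-\tau u_i-\mu(x-y_i)\,]. \label{limit}
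\end{equation}
Here $(y_i,u_i)$ is a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity
$\beta u^{\beta-1}dy\,du$. The convergence is in law, in the topology of locally uniform
convergence in $x\in\mathbb R^d$ and $\tau>0$.
\end{thm}

Relief and spacing therefore both grow as $t^{\beta/(d+\beta)}$. In the language of
Ref.~\cite{ACS}, with $\varepsilon=1/t$, the homogenization error for the data (\ref{init}) has
exact order $\varepsilon^{d/(d+\beta)}$, and $Z$ is its limit law.

Take $d=2$, $p=0$ and $\mu(x)=m|x|$. Two cones meet where $|x-y_i|-|x-y_j|$ is constant. The
shocks of $Z$ are thus arcs of hyperbolas in plan view, whereas those between the paraboloids of
Ref.~\cite{BBHS} are straight. They form a Johnson--Mehl tessellation, whose statistics are
classical \cite{M}. For example, $Z(0,1)<-z$ exactly when no Poisson point has $u+m|y|\le z$, so
\begin{equation}
\mathbb P(Z(0,1)<-z)=\exp(-Bz^{\beta+2}),\qquad B=\frac{2\pi}{m^2(\beta+1)(\beta+2)}.
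\end{equation}
Likewise an apex with mark $u$ is unburied with probability $\exp(-Bu^{\beta+2})$. Integrating
over $u$ and restoring units gives the number of cones per unit area in the limiting field,
\begin{equation}
n(t)=\Gamma\Big(1+\frac{\beta}{\beta+2}\Big)B^{-\beta/(\beta+2)}L_t^{-2}.
\end{equation}
For $\beta=1$ this is $n(t)=\Gamma(4/3)(3/\pi)^{1/3}(m\rho/t)^{2/3}$.

The limit (\ref{limit}) shows each apex as a point. For the patch mat we can also resolve an apex
without rescaling. Let $c_i=\lambda+v_0(1+\sigma A_i)$ be the top speed of patch $i$. Choose the
patch which maximises $tc_i+p\cdot x_i-\mu(x_i)$, that is, the one whose cone is highest over the
origin. Call its centre $Y_t$ and its top speed $c(t)$.

\begin{thm}\label{T3}
For the patch mat and any fixed $R$,
\begin{equation}
h(x,t')=h(Y_t,t)+c(t)(t'-t)-D_{c(t)}(x,Y_t)+o(1). \label{crest}
\end{equation}
The error tends to zero in probability as $t\to\infty$, uniformly for $|x-Y_t|\le R$ and
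$|t'-t|\le R$.
\end{thm}

The crest therefore rises without changing shape. For a given pattern of patches, both crest and
flank are controlled by the single parameter
\begin{equation}
g=\sigma v_0/\lambda .
\end{equation}
Near the apex the drop in height at distance $r$ tends to
$\int_0^rF^{-1}(g[1-\phi(r')])\,dr'$, as shown in Appendix C. If
$\phi(r)=1-r^2/2r_0^2+o(r^2)$, this profile has radius of curvature $r_0/\sqrt g$ at its tip. For
uniform rates that radius grows as $\lambda t$.

The laminae of the profile (\ref{crest}) have constant vertical thickness. Their normal thickness
is proportional to $(1+s_c^2)^{-1/2}$ and is greatest at the apex. For exact normal accretion it
exceeds the thickness on the unpatched flank by the limiting factor $1+g$. Such thickening along
a narrow axis is characteristic of Conophyton.

The flank slope follows from $s=F^{-1}(g[1-\chi])$. For $F(s)=s^2/2$ we have exactly
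\begin{equation}
m=k\sqrt{2\sigma v_0/\lambda},
\end{equation}
where $k\in(0,1]$ depends only on the law of $\chi$. For either choice of $F$ the ratio
$s/\sqrt g$ is non-decreasing in $g$, and $\sqrt{2g(1-\chi)}\le s\le F^{-1}(g)$. Hence $m$
increases strictly with $g$, and
\begin{equation}
k\sqrt{2g}\le m\le F^{-1}(g). \label{slope}
\end{equation}
The upper value is the limit for sparse patches, $n_0\to0$ (Appendix A). For exact normal
accretion the dip $\psi=\arctan m$ of the flank thus satisfies
\begin{equation}
\sec\psi\le1+\sigma v_0/\lambda, \label{dip}
\end{equation}
with equality in the sparse limit.

These results support the proposal of Refs.~\cite{BBHJ,BBHS} that cones are more angular when
photic growth dominates. The angle is now a property of the mat, so it constrains the growth
parameters. For instance, by (\ref{dip}) a patch mat with $10\%$ contrast needs
$v_0\ge10\lambda$ to build flanks dipping at $60^\circ$.

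A conical form is not by itself proof of life, since Theorem~\ref{T1} also applies when only
$\lambda$ varies. In that case, however, exact normal accretion gives
$\sec\psi\le\lambda_+/\lambda_-$. Flanks of $60^\circ$ would then need a persistent twofold
contrast in the rate of mineral accretion.

Assumption (ii) cannot be dropped. If it fails then $\xi$ almost surely vanishes somewhere. For
bounded $h_0$, the estimates (\ref{up}) and (\ref{low}) below then show that $h(x,t)-w_*t$ stays
bounded at each $x$. The uniform mat belongs to this case. We have not treated surface tension or
patches of finite lifetime, and we have made no fit to field data. The hyperbolic contacts between
cones and their upward coarsening are predictions that could be tested in outcrop.

\appendix

\section{Paths and distances}

Let $S$ be a non-random upper bound for $s$. Below, $C$ denotes a non-random constant which does
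not depend on $\eta$, $\theta$ or $r$. The letter $K$ denotes an almost surely finite random
constant. It may depend on the small parameters and on $h_0$, but not on points, curves or times.
Both may change from line to line. We call the integral in (\ref{control}) the gain $I$ of the
path.

\emph{Bounds on the gain.} Suppose that $w\le c\le w_*$ along a path of duration $t$. Young's
inequality $F^*(a)\ge as_c-F(s_c)$ and the identity $w+\lambda F(s_c)=c$ give
\begin{equation}
I\le ct-\int_\gamma s_c\,d\ell. \label{up}
\end{equation}
Conversely, let a curve $\mathcal C$ of length $\ell\le\lambda_-t$ contain a point $y$ with
$w(y)=c$. Then it can be traversed in time $t$ with
\begin{equation}
I\ge ct-\int_{\mathcal C}s_c\,d\ell-C\ell^2/t. \label{low}
\end{equation}
To see this, put $\alpha=\ell/(\lambda_-t)\le1$ and move at speed $\lambda a$, where
$a=\max(F'(s_c),\alpha)$. The journey takes time at most $t$, and the remaining time is spent at
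$y$. We have
\[
F^*(a)\le as_c-F(s_c)+\alpha^2 .
\]
Indeed, if $a=F'(s_c)$ this holds with equality without the last term. Otherwise
$as_c-F(s_c)\ge0$ by convexity, and $F^*(\alpha)\le\alpha^2$. Since $w+\lambda F(s_c)\ge c$, the
integrand of $I$ is at least $c-s_c|\dot\gamma|-\lambda_+\alpha^2$. This proves (\ref{low}).

\emph{Fast sites.} For any $\epsilon,\eta>0$, every $x$ has a point $y$ with
\begin{equation}
\xi(y)\le\epsilon,\qquad |y-x|\le\eta|x|+K. \label{near}
\end{equation}
For the ball of radius $\eta|j|$ about $j\in\mathbb Z^d$ contains of order $|j|^d$ points at
mutual distance at least $2$. Each independently has $\xi\le\epsilon$ with positive probability,
and the Borel--Cantelli lemma applies.

\emph{Large-scale distances.} The next estimate is standard (compare Ref.~\cite{DS}), and we
recall its proof. For every $\eta>0$,
\begin{equation}
|D(x,y)-\mu(x-y)|\le\eta(|x|+|y|)+K. \label{shape}
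\end{equation}
By (i) every non-zero translation is ergodic. Kingman's subadditive theorem \cite{K} therefore
gives, almost surely for all rational $x$,
\[
D(0,nx)/n\to\mu(x)=\inf_n\mathbb E\,D(0,nx)/n .
\]
Since $D$ is a pseudometric which is $S$-Lipschitz in each argument, $\mu$ is a seminorm and
$D(0,x)=\mu(x)+o(|x|)$.

Take $\eta<1$, and call $z$ regular if $|D(z,y)-\mu(z-y)|\le\eta|z-y|+l$ for all $y$. Choose $l$
so that the origin is irregular with probability less than $(\eta/2)^d$. By the ergodic theorem
in the ball of radius $2|x|$ about the origin, every large $x$ has a regular point within
distance $\eta|x|$. Moving $x$ to that point proves (\ref{shape}) with $C\eta$ in place of
$\eta$, which suffices.

The same argument applies to the weight $s+\theta$ for any $\theta>0$. Its seminorm decreases to
$\mu$ as $\theta\to0$, because the infima over $\theta$, $n$ and curves commute. The convergence
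is uniform on the unit sphere, as these seminorms are uniformly Lipschitz. A curve that costs no
more than the straight segment has length at most $(S+\theta)|x-y|/\theta$. So for each $\eta$
there is a non-random $C_\eta$ such that any $x$ and $y$ are joined by a curve with
\begin{equation}
\ell\le C_\eta|x-y|,\qquad\int_{\mathcal C}s\,d\ell\le(1+\eta)\mu(x-y)+\eta|x|+K. \label{short}
\end{equation}

\emph{Counting cubes.} We also need a lower bound on $D_c$ for $c$ slightly below $w_*$, where the
weight vanishes on some regions. This is an analogue of the continuity of the time constant in
first-passage percolation \cite{CK}. We prove it by a Peierls argument.

Tile space by closed unit cubes $Q_j$. Mark each with probability $q$, by a translation invariant
rule that depends only on the rates in that cube. For a curve starting at $x$, let $N$ be the
number of cubes it meets and $M$ the number of these that are marked. Let $\ell_0$ be its length
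outside the marked cubes. We claim that if $0<\theta\le9^{-d}/2$, and $q$ is small enough in terms
of $\theta$ and $d$, then all curves satisfy
\begin{equation}
M\le\theta(N+|x|)+K,\qquad N\le2\cdot3^d(\ell_0+|x|)+K. \label{count}
\end{equation}

Call two cubes adjacent if they touch. At most $(3^de)^n$ connected sets of $n$ cubes contain
$Q_j$, and each has $2^n$ subsets. In any set of cubes, a fraction at least $3^{-d}$ have indices
congruent modulo $3$, and their marks are independent. So the probability that some connected set
$\mathcal A\ni Q_j$ has more than $\theta(|\mathcal A|+|j|)+l$ marked cubes is at most
\[
\sum_{n\ge1}(2\cdot3^de)^n\,q^{(\theta n+\theta|j|+l)/3^d}.
\]
For small $q$ the sum of this over $j$ is finite, and it tends to zero as $l\to\infty$. Almost
surely, then, some $l$ works for all $j$ and $\mathcal A$. This gives the first inequality.

For the second, surround each of the $N$ cubes by its block of $3^d$ cubes. The union of the
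blocks is connected and has at most $3^dN$ cubes. So the number of blocks containing a marked cube
is at most
\[
3^d[\theta(3^dN+|x|)+K]\le N/2+|x|+3^dK .
\]
If $N>3^d$, the curve joins the central cube of each block to the boundary of that block. It
therefore has length at least $1$ in the interior of the block. No point is interior to more than
$3^d$ blocks, so $3^d\ell_0\ge N/2-|x|-K$. This proves (\ref{count}).

\emph{The lower bound on $D_c$.} First mark the cubes in which $\min\xi<\epsilon_1$. By (ii),
$q\to0$ as $\epsilon_1\to0$, so we can fix $\epsilon_1$ such that (\ref{count}) holds. For
$c\ge w_*-\epsilon_1/2$, the weight $s_c$ is bounded below outside the marked cubes. Hence
\begin{equation}
N\le C\Big(\int_{\mathcal C}s_c\,d\ell+|x|\Big)+K. \label{N}
\end{equation}
A curve from $0$ to $y$ has $N\ge|y|/\sqrt d$, so $\mu$ is a norm.

Next take a small $\theta$ and mark the cubes in which $\min\xi<\epsilon_2$, with $\epsilon_2$ so
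small that (\ref{count}) holds for this $\theta$. Follow a curve $\mathcal C$ from $x$ to $y$.
Whenever it is in a marked cube not yet used, go straight to its last point in that cube and
continue from there. The new curve consists of at most $M$ segments of length at most $\sqrt d$,
and of pieces of $\mathcal C$ on which $\xi\ge\epsilon_2$.

Suppose that $w_*-c\le\min(\theta\epsilon_2,\epsilon_1/2)$. On the retained pieces
$c-w\ge(1-\theta)\xi$, so $s_c\ge(1-\theta)s$ by the concavity of $F^{-1}$. Using (\ref{count})
and (\ref{N}),
\[
D(x,y)\le\frac1{1-\theta}\int_{\mathcal C}s_c\,d\ell+S\sqrt d\,M
\le(1+C\theta)\int_{\mathcal C}s_c\,d\ell+C\theta|x|+K.
\]
Combine this with (\ref{shape}) and $|y|\le|x|+C\mu(x-y)$. For each $\eta>0$ we obtain a
non-random $\epsilon>0$ such that
\begin{equation}
D_c(x,y)\ge(1-\eta)\mu(x-y)-\eta|x|-K\qquad\mbox{for }w_*-\epsilon\le c\le w_*. \label{Dc}
\end{equation}

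\emph{Sparse patches.} In the patch mat, mark the cubes on which $\chi$ is not identically zero.
Then $q\to0$ as $n_0\to0$, so (\ref{count}) holds for any given small $\theta$ once $n_0$ is small
enough. Apply the same short cuts to a curve from $0$ to $y$. They give
\[
|y|\le\ell_0+\sqrt d\,M\le(1+2\cdot3^d\sqrt d\,\theta)\ell_0+K .
\]
Since $\int s\,d\ell\ge F^{-1}(g)\ell_0$, the slope $m$ tends to the upper value in (\ref{slope}).

\section{The field of cones}

By (\ref{init}) there is $\kappa>0$ such that $a\mu(z)-p\cdot z\ge\kappa|z|$ for all $z$ and all
$a$ close to $1$.

\emph{Upper bound in Theorem \ref{T1}.} Take $\eta'\le\kappa$ much smaller than $\eta$, and let
$\epsilon$ be given by (\ref{Dc}) for $\eta'$. Let $\gamma$ run from $x$ to $z$ in time $t$. For
$0\le b<1$, let $y$ be a point of $\gamma([bt,t])$ at which $w$ is largest, and put
$c=\max(w(y),w_*-\epsilon)$. Apply (\ref{up}) with level $w_*$ before time $bt$ and with level $c$
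afterwards. Since $s\ge s_c$,
\[
I\le w_*t-(1-b)t(w_*-c)-D_c(x,y)-D_c(y,z).
\]
From $h_0(z)\le p\cdot z+\eta'|z|+K$ and (\ref{Dc}) we get
\[
h_0(z)-D_c(y,z)\le p\cdot y+2\eta'|y|+K .
\]
Now use (\ref{Dc}) for $D_c(x,y)$, together with $|y|\le|x|+C\mu(x-y)$. This gives
\begin{equation}
J(\gamma)\le w_*t-(1-b)t\min(\xi(y),\epsilon)+p\cdot y-(1-\eta)\mu(x-y)+\eta|x|+K. \label{path}
\end{equation}

Take $b=0$. If $\xi(y)\le\epsilon$, the right side is at most $U_{1-\eta}+\eta|x|+K$. Otherwise it
is at most $(w_*-\epsilon)t+p\cdot x+\eta|x|+K$, which by (\ref{near}) is at most
$U_{1-\eta}+2\eta|x|+K$. As $U_a$ is non-increasing in $a$, halving $\eta$ gives the stated bound.

\emph{Lower bound in Theorem \ref{T1}.} Let $|y-x|\le\alpha t$, where $\alpha$ is small in terms of
$\eta$ and $C_\eta$. The curve (\ref{short}) then has $\ell\le\lambda_-t$, and the last term in
(\ref{low}) is at most $\eta|x-y|$ in size. Use (\ref{low}) with $c=w(y)$, together with $s_c\le s$
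and $h_0(y)\ge p\cdot y-\eta|y|-K$. We find
\[
h(x,t)\ge tw(y)+p\cdot y-(1+C\eta)\mu(x-y)-C\eta|x|-K.
\]
A point with $|y-x|>\alpha t$ contributes at most $(w_*-\kappa\alpha)t+p\cdot x$ to $U_{1+C\eta}$.
For $|x|\le t$ and large $t$, (\ref{near}) supplies a point within distance $\alpha t$ which
contributes more. So the distant points can be ignored, and renaming $\eta$ completes the proof.

\emph{Proof of Theorem \ref{T2}.} Write $L=L_t$ and $\xi_t(y)=t\xi(Ly)/L$. Note that $L\to\infty$
and $L/t\to0$. Fix a compact set of $(x,\tau)$. By Theorem~\ref{T1}, the left side of
(\ref{limit}) eventually lies between $Z^t_{1+\eta}$ and $Z^t_{1-\eta}$ up to an error
$\eta|x|+K/L$, where
\[
Z^t_a(x,\tau)=\sup_y\,[\,p\cdot y-\tau\xi_t(y)-a\mu(x-y)\,].
\]

Since $\rho L^{d+\beta}=t^\beta$, assumption (iii) gives
$\mathbb P(\min_Q\xi_t>u)\to\exp(-|Q|u^\beta)$ for every cube $Q$. The limit is the same if a
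margin of width $1/L$ is removed from $Q$. The two minima are ordered and have the same limit law,
so their difference tends to zero in probability. For cubes with disjoint interiors the trimmed
minima are independent by (i). Hence the minima of $\xi_t$ over finitely many such cubes converge
jointly to independent variables. These have the law of the smallest marks $u_i$ of the Poisson
process in those cubes.

On our compact set, $Z^t_a\ge-C-C\min_{[0,1]^d}\xi_t$, while the term indexed by $y$ is at most
$C-\kappa|y|$. So with probability as close to $1$ as we wish, for all large $t$ and all $a$ near
$1$, the supremum can be restricted to one fixed large cube. The same is true of $Z$.

Divide that cube into cubes of side $\delta$. Replace $a$ by $1$, and replace $y$ by the centre of
its small cube in the terms $p\cdot y$ and $\mu(x-y)$. The error is $O(\eta+\delta)$, uniformly in
$t$, and the same replacement changes $Z$ by $O(\delta)$. What remains is a continuous function of
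the finitely many minima, so it converges in law to the corresponding approximation of $Z$. Let
$\eta,\delta\to0$, and then let the large cube grow. This proves the theorem.

\section{The crest}

We prove Theorem~\ref{T3}. Write $Y=Y_t$, $c=c(t)$ and $L=L_t$, and fix $r\in(0,1)$. Call $(x,t')$
admissible if $|x-Y|\le R$ and $|t'-t|\le R$.

\emph{The apex stands above all other cones.} The points $(x_i/L,\,t(w_*-c_i)/L)$ have exactly the
law of the Poisson process in Theorem~\ref{T2}, restricted to $u\le\sigma v_0t/L$. In that process
the maximum defining $Z(0,1)$ is attained at a single point $(y_0,u_0)$, with a positive gap to
all the others. By the triangle inequality for $\mu$, every other cone passes below the apex at
$y_0$ by at least this gap.

So, with probability as close to $1$ as we wish, the following hold for a small fixed $\delta>0$
and large $t$. We have $|Y|\le L/\delta$ and $t(w_*-c)\le L/\delta$. Also $w\le c=w(Y)$ within
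distance $r$ of $Y$, and
\begin{equation}
t\xi(z)+\mu(z-Y)-p\cdot(z-Y)\ge t\xi(Y)+\delta L\qquad\mbox{for }|z-Y|\ge r. \label{gap}
\end{equation}
Indeed, any other patch covering $z$ is centred within distance $1/2$ of $z$, so the gap applies to
it. In particular such a patch is slower than $c$ if $|z-Y|\le r$. The background, and the chosen
patch at distances at least $r$, are slower than $c$ by a fixed amount, and $t\gg L$. We work on
this event.

\emph{Good paths visit the apex.} Let $\gamma$ be a path for an admissible $(x,t')$ with
$J(\gamma)\ge h(x,t')-r$. Applying (\ref{low}) to the segment from $x$ to $Y$ gives
$h(x,t')\ge ct+p\cdot Y-o(L)$. Let $b\le1/2$, and let $z$ be a fastest point of $\gamma$ from time
$bt'$ onwards. Then (\ref{path}) gives
\[
(1-b)t\min(\xi(z),\epsilon)+(1-\eta)\mu(z-Y)-p\cdot(z-Y)\le t\xi(Y)+\eta L/\delta+o(L).
\]
For large $t$ it follows that $\xi(z)<\epsilon$, and that $t\xi(z)$ and $|z-Y|$ are at most
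$CL/\delta$. The left side of (\ref{gap}) is therefore at most
\[
t\xi(Y)+C(b+\eta)L/\delta+o(L).
\]
If $b$ and $\eta$ are small compared with $\delta^2$, this forces $|z-Y|<r$. Taking $b=0$ shows
that $w\le c$ along the whole path. Taking a small fixed $b>0$ shows that $|\gamma(T)-Y|<r$ at some
time $T\ge bt'$.

\emph{Short curves to the apex.} By (\ref{gap}) there is $\delta'>0$ such that
$c-w(z)\ge\delta L/2t$ for $r\le|z-Y|\le\delta'L$. In this region
$s_c\ge\sqrt{\delta L/\lambda t}$. Given $|x''-Y|\le R$, take a curve from $x''$ to $Y$ whose
$s_c$-cost is at most $D_c(x'',Y)+r\le SR+1$. By (\ref{Dc}) with small $\eta$, for large $t$ it
cannot reach distance $\delta'L$ from $Y$. Stop it when it first comes within distance $r$ of $Y$,
and finish with a straight segment. The resulting curve has cost at most $D_c(x'',Y)+Cr$ and length
$O(\sqrt{t/L})$.

\emph{Exchanging the first part of a path.} Let $(x,t')$ and $(x'',t'')$ be admissible, with
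$\gamma$ and $T$ as above. By (\ref{up}) the gain of $\gamma$ up to time $T$ is at most
$cT-D_c(x,Y)+Sr$. Replace this part by the short curve from $x''$ to $Y$, followed by the segment
from $Y$ to $\gamma(T)$. Traverse these in time $T+t''-t'$, which is of order $t$. By (\ref{low})
the new gain is at least
\[
c(T+t''-t')-D_c(x'',Y)-Cr-O(1/L).
\]
The modified path competes in (\ref{control}) for $h(x'',t'')$, so
\[
h(x'',t'')-ct''+D_c(x'',Y)\ge h(x,t')-ct'+D_c(x,Y)-Cr-O(1/L).
\]
The two admissible pairs can be interchanged, and $r$ is arbitrary. Taking one of them to be
$(Y,t)$ proves Theorem~\ref{T3}.

\emph{The shape of the tip.} Consider the centres with $|x_i|\le L/\delta$ and
$t(w_*-c_i)\le L/\delta$. The expected number of them having another centre of strength above
$1-\zeta$ within unit distance is $O(\zeta^\beta)$, uniformly in $t$. The strength $A$ of the chosen
patch tends to $1$. So, with probability as close to $1$ as we wish,
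$\chi(x)=A\phi(|x-Y|)$ on a ball of small fixed radius about $Y$.

On this ball $s_c=F^{-1}(gA[1-\phi])$ is radial. Any curve from a point of the ball to $Y$ crosses
all the intermediate spheres, so the radial segment is optimal. Letting $A\to1$ gives the profile
stated in Section~3.

\end{document}
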